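\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem*{note}{Note}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\extpc}{\ensuremath{\mathsf{Ext}\textrm{-}\mathsf{PC}}}
\newcommand{\extls}{\ensuremath{\mathsf{Ext}\textrm{-}\mathsf{LS}_{+,*}}}
\newcommand{\ebvp}{\ensuremath{\mathsf{eBVP}}}
\newcommand{\pcb}{\ensuremath{\extpc+\ebvp}}
\newcommand{\EF}{\ensuremath{\mathsf{EF}}}
\newcommand{\Sot}{\ensuremath{\mathsf{S}^1_2}}
\newcommand{\VTC}{\ensuremath{\mathsf{VTC}^0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sgn}{sgn}

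\title{The Binary Value Principle and extension variables\\ of unbounded length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alekseev and Hirsch showed that Extended Polynomial Calculus with the Binary Value Principle (\pcb) simulates \extls, a Lov\'asz--Schrijver system with the extension rule. Their simulation is polynomial in the \emph{syntactic length} of the proof, which can be exponential in its size.
We remove this dependence for all refutations that are quadratic in the extension variables, and for a wider class of refutations of arbitrary degree. The variables may take doubly exponential values, and the Binary Value Principle is used only once. We also prove the converse, so \pcb, quadratic \extls\ and Extended Frege are polynomially equivalent. The cubic case is as hard as the unrestricted one, and remains open.
Finally, answering a question of Alekseev and Hirsch, we simulate size-$S$ refutations of logarithmic depth in depth $O(\log S\log^*S)$ instead of $O(\log^2S)$.
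\end{abstract}

\tableofcontents

\section{Introduction}
The extension rule \cite{Tse68} lets a proof give a name to an expression and then reason about the name. In propositional logic the name stands for one bit. In a proof about polynomials it stands for an integer, and $n$ successive squarings already name $2^{2^n}$. A short proof can therefore reason about numbers that it has no room to write down.

This matters when one compares equations with inequalities. The Binary Value Principle says that $1+\sum_i2^{i-1}x_i$ has no Boolean zero. It is immediate with inequalities and exponentially hard for Extended Polynomial Calculus, \extpc\ \cite{Ale21}. Alekseev, Grigoriev, Hirsch and Tzameret \cite{AGHT20} showed that this principle enables the Ideal Proof System to simulate semialgebraic reasoning. Alekseev and Hirsch \cite[Theorem~5.2]{AH22} obtained a counterpart for deterministically verifiable proofs: over the integers, \pcb\ simulates \extls, the Lov\'asz--Schrijver system \cite{Pud99} with squares, products and extension variables.

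Both simulations compute all values bit by bit. Their cost is thus polynomial in the syntactic length, an a priori bound on the number of these bits, and can be exponential in the size of the proof. The related simulations of Impagliazzo, Mouli and Pitassi \cite{IMP20} concern semialgebraic proofs without extension variables, where the difficulty does not arise. We know of no earlier simulation that avoids it. An equation between huge integers can be tested modulo a small number, but an inequality cannot. Finding the sign of an integer given by a circuit is the problem PosSLP \cite{ABKM09}, which is not even known to be in NP.

\emph{Our results.} We address three questions about the simulation of \cite{AH22}.
\begin{enumerate}
\item Is the dependence on the syntactic length necessary? We prove (Corollary~\ref{cor:quad}) that an \extls\ refutation of size $S$ that is quadratic in the extension variables is simulated in size $\poly(S)$, whatever its syntactic length. This covers the Lov\'asz--Schrijver system in its original degree two. It is a special case of Theorem~\ref{th:main}, which allows any degree and only restricts the multiplication of nonlinear lines that come from the definitions of long variables. The simulation uses the Binary Value Principle once, in the last step.
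\item How much semialgebraic reasoning does \ebvp\ provide? We prove (Theorem~\ref{th:equiv}) that \pcb\ is polynomially \emph{equivalent} to quadratic \extls, and to Extended Frege working with a binary encoding of the equations. For formulas in 3-CNF the \ebvp\ rule can be dropped altogether.
\item Can one beat the depth $\log^2$ that comes from ordinary bit arithmetic? This is asked in \cite[Sect.~8]{AH22}. We prove (Theorem~\ref{th:depth}) that a refutation of size $S$ and depth $O(\log S)$, of any degree, is simulated in size $\poly(S)$ and depth $O(\log S\log^*S)$.
\end{enumerate}
We do not settle whether \emph{every} \extls\ refutation can be simulated in polynomial size. Theorem~\ref{th:cubic} shows that replacing ``quadratic'' by ``cubic'' in the first result would already give this, and that a counterexample would be a superpolynomial lower bound for Extended Frege. If the input equations are allowed to mention extension variables, the statement is false (Theorem~\ref{th:lower}).

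\emph{Our methods.}
We do not compute the values of long variables, or even their signs. Instead we give a polynomial-time algorithm that takes a purported refutation and a solution of the input equations, and finds an inference that fails at an explicit integer point. The algorithm fixes small values by Newton steps and sends the remaining variables to infinity along suitable directions. Its correctness is provable in bounded arithmetic, so Cook's method of reflection principles \cite{Coo75} yields an Extended Frege proof. Bit arithmetic in the manner of \cite{AGHT20,AH22} is then needed for the input equations only.

The use of Newton steps was suggested by their behaviour on monotone systems \cite{EY09}. Replacing a vector by a short one with the same signs is in the spirit of Frank and Tardos \cite{FT87}. The converse simulation uses a $2$-adic variant of the divisibility arguments of \cite{AGHT20,Ale21}. The depth bound comes from Jung's algorithm for arithmetic formulas \cite{Jun85}, for which we supply shallow proofs of correctness.

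\emph{The organization of the paper.} Three sections prepare the tools:
\begin{description}
\item[Section~\ref{sec:prelim}.] The proof systems and the facts we quote from bounded arithmetic.
\item[Section~\ref{sec:bit}.] The passage from Extended Frege to one instance of the Binary Value Principle.
\item[Section~\ref{sec:fault}.] The algorithm that finds a faulty inference.
\end{description}
The results follow:
\begin{description}
\item[Section~\ref{sec:main}.] The simulation without a bound on the syntactic length.
\item[Section~\ref{sec:conv}.] The converse simulation.
\item[Section~\ref{sec:depth}.] The simulation in small depth.
\item[Section~\ref{sec:limits}.] The limits of the first result.
\end{description}
Open questions are collected in \textbf{Section~\ref{sec:oq}}.

\section{Preliminaries}\label{sec:prelim}
As in the simulation theorem of \cite{AH22}, all proofs are over $\Z$. Throughout, $\Gamma$ is a finite set of equations $f=0$ in Boolean \emph{input variables} $x_1,x_2,\ldots$ The \emph{size} of a refutation is the bit length of its full description. This includes $\Gamma$, the lines written as sums of monomials, and the parameters of every inference. Coefficients are in binary, and a monomial is a list of variables. (In \cite{AH22} only the bits of the coefficients are counted.) All our simulations run in time polynomial in the stated size bounds.

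\subsection{Algebraic proof systems}
\begin{definition}[\extpc\ and \pcb, \cite{Ale21,AH22}]
The axioms of \extpc\ are the polynomials of $\Gamma$, the polynomials $x_i^2-x_i$, and definitions $y-q$, where $y$ is a new variable and $q$ is a polynomial in earlier variables. One may take an integer linear combination of two lines, or multiply a line by a variable. A refutation ends with a nonzero constant.

The system \pcb\ also infers $g$ from the lines
\[
g\cdot\Bigl(M+\sum_{i=1}^t2^{i-1}q_i\Bigr),\qquad q_1^2-q_1,\ \ldots,\ q_t^2-q_t,
\]
where $M$ is a positive integer and $g,q_1,\ldots,q_t$ are polynomials.
\end{definition}

We call a \pcb\ refutation \emph{simple} if all its definitions are Boolean gates ($y=uv$, $y=1-u$ or $y=1$) and it uses \ebvp\ only in the last step, with $g=M=1$.

\subsection{A semialgebraic proof system}
\begin{definition}[\extls, \cite{AH22}]
A line $r$ is read as $r\ge0$. The axioms are $\pm f$ for $f$ in $\Gamma$, the polynomials $x_i$, $1-x_i$, $\pm(x_i^2-x_i)$, the square of any variable, and the \emph{extension axioms} $\pm(y-q)$. Here $y$ is a new variable and $q$ is $u$, $u+v$ or $uv$, where $u,v$ are earlier variables or constants. One may add or multiply two lines. A refutation ends with a negative constant.
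\end{definition}

Every variable is either an input variable or has been introduced by a definition. The definitions form a circuit of fan-in two, and its depth is the \emph{depth} of the refutation. The depth of a simple refutation is defined in the same way.

The \emph{syntactic length} \cite{AGHT20,AH22} is $1$ for an input variable, $\lceil\log_2|a|\rceil$ for a constant $a\ne0$, and $0$ for the constant $0$. If $u,v$ have lengths $s,t$, then variables defined as $u$, $u+v$, $uv$ have lengths $s$, $\max(s,t)+1$, $s+t+3$, respectively. On Boolean inputs a variable of length $s$ has absolute value at most $2^s$.

\begin{definition}[quadratic and tame refutations]\label{def:tame}
An \extls\ refutation is \emph{quadratic} (\emph{cubic}) if all its lines have degree at most two (three) in the extension variables.

Fix $\lambda\ge1$. A variable is \emph{long} if its syntactic length exceeds $\lambda$, and \emph{short} otherwise. A line is \emph{linear} if its degree in the long variables is at most one. A line is \emph{raw} if it is not linear, and it either is an extension axiom or has a raw premise. The refutation is \emph{$\lambda$-tame} if raw lines are multiplied only by lines without long variables.
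\end{definition}

\begin{note}
1. If no variable has syntactic length above $\lambda$, there are no raw lines and the refutation is $\lambda$-tame. This is the setting of \cite{AH22}.

2. A quadratic refutation is $1$-tame, because a forbidden product would have degree at least three in the long variables.

3. Tame refutations can have any degree. Linear lines and squares may be multiplied freely, and a linear line is never raw, however it was derived.
\end{note}

\subsection{Extended Frege and bounded arithmetic}
We use Extended Frege (\EF) in the equivalent form of Extended Resolution \cite{CR79}: resolution together with the clauses defining new gates $y=u\wedge v$, $y=\neg u$, $y=\top$. The depth of a proof is the depth of the circuit formed by these gates. We quote three facts.
\begin{description}
\item[(F1)] The theory \Sot\ defines all polynomial-time functions and proves induction of polynomial length for polynomial-time properties. If it proves that such a property holds for all inputs, then the propositional translations of this statement have \EF\ proofs constructible in polynomial time \cite{Coo75,Bus86}; see \cite[Chapter~9]{Kra95}.
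\item[(F2)] \Sot\ proves the basic identities for integer determinants, including multiplicativity and the cofactor expansion \cite{SC04,TC21}. It therefore proves Cramer's rule, and the description of the solutions of a linear system through a maximal nonsingular submatrix.
\item[(F3)] The weaker theory \VTC\ proves that binary integers form a discretely ordered ring with division with remainder, and that iterated sums and products satisfy their recurrences \cite{CN10,Jer22}. It has induction of polynomial length for $\mathrm{TC}^0$ properties. If it proves that such a property holds for all inputs, the translations have polynomial-time constructible Frege proofs with formulas of logarithmic depth \cite{CN10}. Naming the subformulas gives \EF\ proofs of logarithmic depth.
\end{description}

\section{Boolean representation of equations}\label{sec:bit}
Put $F=\sum_{f\in\Gamma}f^2-1$. At a Boolean point, $F=-1$ if the point solves $\Gamma$, and $F\ge0$ otherwise. Take the least $t$ such that $2^t$ exceeds the sum of the absolute values of the coefficients of $F$. Rewrite every term $am$ with $a<0$ as $|a|(1-m)+a$ and expand the coefficients in binary. This gives
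\begin{equation}\label{eq:sum}
F+2^t=\sum_{j=1}^s2^{\kappa_j}w_j,\qquad \sum_{j=1}^s2^{\kappa_j}<2^{t+1},
\end{equation}
where each $w_j$ is $1$, a monomial, or one minus a monomial.

Let $C_\Gamma$ be the standard logarithmic-depth circuit for this iterated sum (cf.~\cite{Bus87}). It computes the $w_j$, the bits $z_{j,0},\ldots,z_{j,t}$ of the sum of the first $j$ terms, and the carries $\gamma_{j,i}$ that arise when the $j$-th term is added. By (F3), the clauses expressing
\begin{equation}\label{eq:adder}
z_{j-1,i}+\delta_{i,\kappa_j}w_j+\gamma_{j,i}=z_{j,i}+2\gamma_{j,i+1},\qquad z_{0,i}=\gamma_{j,0}=\gamma_{j,t+1}=0
\end{equation}
have \EF\ proofs of polynomial size and logarithmic depth; here $\delta$ is the Kronecker symbol. Write $b_i=z_{s,i}$. Provably in \VTC, we have $b_t=1$ exactly when the input is not a solution of $\Gamma$.

\begin{definition}
An \emph{\EF\ refutation of $\Gamma$} is an \EF\ derivation of the unit clause $b_t$ from the clauses defining $C_\Gamma$.
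\end{definition}

\begin{lemma}\label{lem:simple}
An \EF\ refutation of $\Gamma$ of size $S$ and depth $D$ can be converted into a simple \pcb\ refutation of $\Gamma$ of size $\poly(S)$ and depth $O(D+\log S)$.
\end{lemma}
\begin{proof}
Introduce the same gates in \extpc, and add $\bar y=1-y$ for every variable $y$. Derive $y^2-y$ gate by gate. For $y=uv$ use
\[
y^2-y=(y-uv)(y+uv-1)+v^2(u^2-u)+u(v^2-v);
\]
the other two cases are similar. Represent a clause by the product of $\bar y$ over its positive literals $y$, and of $y$ over its negative literals $\neg y$. The clauses defining a gate are derived in a constant number of steps. To resolve two clauses on $y$, multiply their monomials up to $my$ and $m\bar y$, where $m$ represents the resolvent. Then add them and subtract $m(y+\bar y-1)$.

In this way we derive $b_t=1$ and the clauses expressing \eqref{eq:adder}. Each equation in \eqref{eq:adder} has at most five variables. Modulo the equations $y^2=y$, it is an integer combination of the indicators of the assignments that violate it. So it follows from its clauses in a constant number of steps.

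Add the equations \eqref{eq:adder} with weights $2^i$. The carries and the intermediate sums cancel, and by \eqref{eq:sum} we obtain $F+2^t=\sum_{i\le t}2^ib_i$. From $\Gamma$ we derive $F+1=0$. Together with $b_t=1$ this gives $1+\sum_{i<t}2^ib_i=0$, and one application of \ebvp\ ends the refutation.
\end{proof}

\section{Finding a faulty inference}\label{sec:fault}
This section proves the main lemma. It concerns a vector $e=(e_1,\ldots,e_N)$ of integer polynomials
\[
e_k=y_k-g_k(y_1,\ldots,y_{k-1}),\qquad \deg g_k\le2.
\]

\begin{lemma}[faulty inference lemma]\label{lem:fault}
Let $\ell_1,\ldots,\ell_m$ be affine integer polynomials in $y_1,\ldots,y_N$, where $\ell_m$ is a negative constant. Let $\mu_1,\ldots,\mu_m\in\Z^N$ and put $s_i=\ell_i+\mu_i\cdot e$. One can find in polynomial time an index $i$ and a point $p\in\Z^N$ such that
\[
\ell_1(p)\ge0,\ \ldots,\ \ell_{i-1}(p)\ge0,\qquad s_i(p)<0.
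\]
The correctness of the algorithm is provable in \Sot.
\end{lemma}

The common zero of $e_1,\ldots,e_N$ would serve as $p$, but it may have exponentially many bits. The point we find need not be close to it.

We assume $N\ge1$, the other case being trivial. In this section $n$ is the bit length of the input, $\|\cdot\|$ is the maximum norm, and
\[
\cL=\{\ell_1,\ldots,\ell_m,y_1,\ldots,y_N\}.
\]
For $\ell\in\cL$ let $\ell^\circ=\ell-\ell(0)$ be its linear part. A subspace of $\Q^N$ is \emph{listed} if it is defined by equations $\ell^\circ=0$, with $\ell$ ranging over a subset of $\cL$.

We often choose an integer parameter to be \emph{large}. In each case polynomially many explicit univariate integer polynomials are involved, and we take one plus the sum of the absolute values of all their coefficients. At this value each nonzero polynomial has the sign of its leading coefficient.

\subsection{Rounding}
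\begin{lemma}\label{lem:round}
There is $H=2^{\poly(n)}$ such that the following can be found in polynomial time.
\begin{enumerate}
\item For a listed subspace, a basis of integer vectors of norm at most $H$.
\item For $v\in\Z^N$ and nonempty $\cM\subseteq\cL$, a vector $v'\in\Z^N$ with $\ell(v')=\ell(v)$ for all $\ell\in\cM$ and $\|v'\|\le H(1+\max_{\ell\in\cM}|\ell(v)|)$.
\item For $v\in\Z^N$, a vector $v'\in\Z^N$ with $\sgn\ell^\circ(v')=\sgn\ell^\circ(v)$ for all $\ell\in\cL$ and $\|v'\|\le H$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. This is Cramer's rule.

2. Cramer's rule gives a rational solution $v_0$ of the equations $\ell(v_0)=\ell(v)$, $\ell\in\cM$, with a bound of the required form. Write $v-v_0=\sum t_ja_j$ in the basis from item~1, and take $v'=v-\sum\lfloor t_j\rfloor a_j$. Then $\|v'-v_0\|\le\sum\|a_j\|$.

3. For each $\ell\in\cL$ impose the constraint $\ell^\circ(r)=0$ if $\ell^\circ(v)=0$, and $\sgn(\ell^\circ(v))\,\ell^\circ(r)\ge1$ otherwise. Start at $r=v$, which satisfies them all. Suppose the forms of the tight constraints vanish on some $z\ne0$, and take $z$ from item~1. Since $\cL$ contains the coordinates, some other form is nonzero on $z$. So we can move $r$ along $z$ or $-z$ until a further constraint first becomes tight. A move multiplies both $1+\|r\|$ and the common denominator of $r$ by at most $2^{\poly(n)}$. After at most $|\cL|$ moves the tight constraints determine $r$. By Cramer's rule, a positive multiple of $r$ is then an integer vector of norm $2^{\poly(n)}$.
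\end{proof}

We call the vector in item~3 a \emph{rounding} of $v$. It lies in every listed subspace that contains $v$.

\subsection{Fixing the small values}
Let $G$ be the vector of the homogeneous quadratic parts of $g_1,\ldots,g_N$. For $c\in\Z^N$ let $J$ be the Jacobian matrix of $e$ at $c$. It is lower triangular with unit diagonal, so $J^{-1}$ is an integer matrix. Put $d=-J^{-1}e(c)$, the Newton step, and $Q=J^{-1}G$. Then
\begin{equation}\label{eq:taylor}
e(c+r)=e(c)+Jr-G(r)=J\bigl(r-d-Q(r)\bigr).
\end{equation}
The $k$-th coordinate of $Q(r)$ depends only on $r_1,\ldots,r_{k-1}$.

\begin{lemma}\label{lem:fix}
One can find in polynomial time $c\in\Z^N$ and a listed subspace $L$ such that
\begin{enumerate}
\item $d\in L$ and $Q(L)\subseteq L$;
\item if $\ell\in\cL$ and $\ell^\circ$ vanishes on $Q(L)$ but not on $L$, then $|\ell(c+d)|>|\ell(c)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
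We maintain a point $c$ and a set $\cM\subseteq\cL$ defining $L$, such that item~1 holds. Initially $c=0$ and $\cM=\emptyset$.

Suppose $\ell$ violates item~2. Put $\cM'=\cM\cup\{\ell\}$ and $L'=L\cap\ker\ell^\circ$, so that $Q(L)\subseteq L'$. By \eqref{eq:taylor}, $e$ maps the affine space $c+d+L'$ into $JL'$. Apply Lemma~\ref{lem:round}(2) to $c+d$ and $\cM'$ to get an integer point $c'$ of this affine space. Let $J',d',Q'$ correspond to $c'$.

For $r\in L'$ the vectors $e(c')$ and $e(c'\pm r)$ lie in $JL'$. Hence so do $J'r$ and $G(r)$. In particular, $U=J^{-1}J'$ maps $L'$ into itself. As $U$ is lower triangular with unit diagonal, so does $U^{-1}=\sum_{k<N}(I-U)^k$. Therefore $J'L'=JL'$, which gives $d'\in L'$ and $Q'(L')\subseteq L'$. We continue with $c'$ and $\cM'$.

There are at most $|\cL|$ rounds. The members of $\cM$ take the same values at $c+d$ and at $c$, and $|\ell(c+d)|\le|\ell(c)|$ by the choice of $\ell$. Thus $1+\|c'\|\le2^{\poly(n)}(1+\|c\|)$, with the same polynomial in every round. So all numbers have polynomial length.
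\end{proof}

From now on $c,L,J,d,Q$ are those of Lemma~\ref{lem:fix}. Define linear forms $\varphi_i(r)=\mu_i\cdot Jr$. By \eqref{eq:taylor},
\begin{equation}\label{eq:s}
s_i(c+r)=\ell_i(c+r)+\varphi_i(r-d)-\varphi_i(Q(r)).
\end{equation}

\subsection{Directions to infinity}
Let $B(u,v)=Q(u+v)-Q(u)-Q(v)$. This is a symmetric bilinear map $L\times L\to L$, and $B(u,u)=2Q(u)$. Define listed subspaces by $L_0=L$ and
\[
L_{h+1}=\{r\in L:\ \ell^\circ(r)=0\text{ for every }\ell\in\cL\text{ such that }\ell^\circ\text{ vanishes on }B(L_h,L)\}.
\]
Then $B(L_h,L)\subseteq L_{h+1}$, and $L_0\supseteq L_1\supseteq\cdots$ by induction. If the first $h$ coordinates vanish on $L_h$, then the first $h+1$ vanish on $B(L_h,L)$, and hence on $L_{h+1}$. Thus $L_N=0$.

The \emph{level} of $\ell\in\cL$ is the least $h$ such that $\ell^\circ$ vanishes on $L_h$. The \emph{order} of a linear form is the least $h$ such that it vanishes on $B(L_h,L)$; it is at most $N-1$. For $\ell\in\cL$, the form $\ell^\circ$ vanishes on $L_{h+1}$ if and only if it vanishes on $B(L_h,L)$. So if $\ell$ has level $h+1$, then $\ell^\circ$ has order $h$. In particular, Lemma~\ref{lem:fix}(2) applies to every $\ell$ of level~$1$. Since $\ell^\circ(d)=\ell(c+d)-\ell(c)$, we get
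\begin{equation}\label{eq:levelone}
\sgn\ell^\circ(d)=\sgn\ell(c+d)\ne0\qquad\text{for $\ell$ of level $1$.}
\end{equation}

We shall choose integer vectors $u_h\in L_{h-1}$ for $h=1,\ldots,N$, beginning with $u_1=d$. Once $u_h$ is chosen, put $\sigma(\ell)=\sgn\ell^\circ(u_h)$ for every $\ell$ of level $h$. An integer vector $r\in L$ is \emph{$h$-good} if $\sgn\ell^\circ(r)=\sigma(\ell)$ for all $\ell$ of levels $1,\ldots,h$. Let $\Phi$ consist of $\varphi_1,\ldots,\varphi_m$ and all the forms $\ell^\circ$.

\begin{lemma}\label{lem:dir}
One can find $u_2,\ldots,u_N$ in polynomial time so that, for $1\le h<N$,
\begin{enumerate}
\item $u_{h+1}\in B(L_{h-1},L)$;
\item $\varphi(u_{h+1})\ne0$ for every $\varphi\in\Phi$ of order $h$;
\item if $\varphi\in\Phi$ has order $h$ and $\varphi(u_{h+1})>0$, one can find an $h$-good $r$ with $\varphi(Q(r))>0$.
\end{enumerate}
In particular, $\sigma(\ell)\ne0$ for every $\ell$ of positive level.
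\end{lemma}
\begin{proof}
Suppose $u_1,\ldots,u_h$ are chosen. By \eqref{eq:levelone} and item~2, $\sigma$ is nonzero on levels $1,\ldots,h$. Let $a$ be a rounding of $u_h$, and let $b$ be a rounding of $\sum_{j\le h}K^ju_j$ for large $K$. If $\ell$ has level $j$, then $\ell^\circ$ vanishes on $u_{j+1},\ldots,u_h$. Hence
\begin{equation}\label{eq:ab}
a\in L_{h-1},\qquad \sgn\ell^\circ(a)=\sigma(\ell)\text{ for $\ell$ of level $h$},\qquad b\text{ is $h$-good}.
\end{equation}
We modify $a$ and $b$ twice, preserving \eqref{eq:ab}. Below, $\varphi$ ranges over the forms of order $h$ in $\Phi$.

First we make all $\varphi(B(a,b))$ nonzero. Take bases $(a_i)$ of $L_{h-1}$ and $(b_j)$ of $L$ from Lemma~\ref{lem:round}(1). Put $a'=\sum_it^ia_i$ and $b'=\sum_jt^{Nj}b_j$. The coefficients of $\varphi(B(a',b'))$, as a polynomial in $t$, are the numbers $\varphi(B(a_i,b_j))$. They are not all zero, because $\varphi$ has order $h$. Fix a large $t$. Now $\varphi(B(Ta+a',Tb+b'))$ is a polynomial in $T$ with nonzero constant term. Replace $a,b$ by $Ta+a',Tb+b'$ for large $T$.

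Next replace $b$ by $b+K'a$ for large $K'$. This adds $2K'\varphi(Q(a))$ to $\varphi(B(a,b))$. The latter number stays nonzero, and it now has the sign of $\varphi(Q(a))$ whenever $\varphi(Q(a))\ne0$.

Put $u_{h+1}=B(a,b)$. Items~1 and~2 hold. If $\varphi(u_{h+1})>0$, then $\varphi(Q(a))\ge0$, and so
\[
\varphi(Q(b+ta))=\varphi(Q(b))+t\,\varphi(u_{h+1})+t^2\varphi(Q(a))
\]
is positive for large $t$. The vector $b+ta$ is $h$-good by \eqref{eq:ab}, which proves item~3.

Each step starts from roundings, which have norm at most $H$. Hence the length of $u_{h+1}$ is bounded by a polynomial in $n$ that does not depend on $h$.
\end{proof}

\subsection{Proof of the faulty inference lemma}
For $h\ge1$ put $w_h=\sum_{j>h}K^ju_j$, with $K$ large. Then $w_h\in L_h$, and $\sgn\ell^\circ(w_h)=\sigma(\ell)$ for every $\ell$ of level greater than $h$. Let
\[
p_0=c+d+w_1.
\]
Every $\ell$ of positive level has sign $\sigma(\ell)$ at $p_0$. For level~$1$ this is \eqref{eq:levelone}, and for higher levels it holds because $K$ is large. The members of $\cL$ of level~$0$ are constant on $c+L$.

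Let $i$ be the first index with $\ell_i(p_0)<0$; it exists since $\ell_m<0$. It suffices to find $p$ with $s_i(p)<0$ at which all members of $\cL$ have the same signs as at $p_0$. Write $\varphi=\varphi_i$ and let $h$ be its order. If $h\ge1$, then $\varphi$ vanishes on $u_j$ for $j\ge h+2$ by Lemma~\ref{lem:dir}(1). Using also $w_h\in L_h$, we get
\begin{equation}\label{eq:w}
\varphi(w_h)=K^{h+1}\varphi(u_{h+1})\ne0,\qquad \varphi(Q(r+tw_h))=\varphi(Q(r))\quad\text{for all }r\in L\text{ and all }t.
\end{equation}

\noindent\textbf{Case 1:} $h=0$. Then $\varphi$ vanishes on $B(L,L)$, hence on $w_1$ and on $Q(L)$. By \eqref{eq:s}, $s_i(p_0)=\ell_i(p_0)<0$. Take $p=p_0$.

\smallskip
\noindent\textbf{Case 2:} $h\ge1$ and $\varphi(u_{h+1})<0$. For each $\ell\in\cL$, the number $\ell^\circ(w_h)$ is zero or has the sign of $\ell(p_0)$. So no sign changes along the ray $p_0+tw_h$, $t\ge0$, and $\ell_i^\circ(w_h)\le0$. By \eqref{eq:s} and \eqref{eq:w},
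\[
s_i(p_0+tw_h)=s_i(p_0)+t\bigl(\ell_i^\circ(w_h)+\varphi(w_h)\bigr),
\]
and the slope is negative. Take $p=p_0+tw_h$ for large $t$.

\smallskip
\noindent\textbf{Case 3:} $h\ge1$ and $\varphi(u_{h+1})>0$. Lemma~\ref{lem:dir}(3) gives an $h$-good $r$ with $\varphi(Q(r))>0$. Add a large multiple of $w_h$ to $r$. This makes $r$ an $N$-good vector, and by \eqref{eq:w} it does not change $\varphi(Q(r))$. Take $p=c+tr$ for large $t$. All members of $\cL$ have the same signs at $p$ as at $p_0$. By \eqref{eq:s}, $s_i(c+tr)$ is a quadratic polynomial in $t$ with leading coefficient $-\varphi(Q(r))<0$, so $s_i(p)<0$.

\smallskip
It remains to check that the argument can be carried out in \Sot. Subspaces are given by bases. Every assertion about $Q$ or $B$ on a subspace can be tested on pairs of basis vectors. So levels and orders are computable in polynomial time, and all the invariants above are polynomial-time properties; for Lemma~\ref{lem:dir}(3) we store the pair $a,b$. The loops in Lemmas~\ref{lem:round}(3), \ref{lem:fix} and~\ref{lem:dir} have at most $|\cL|$ rounds, and we include the stated length bounds in their invariants. Thus every induction is available by (F1). Apart from the ordered ring laws and division with remainder, we used only (F2) and the estimate $t^k>\sum_{j<k}|\alpha_j|t^j$ for integers $t>\sum_j|\alpha_j|$. \qed

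\section{\texorpdfstring{\pcb\ polynomially simulates tame \extls}{Ext-PC + eBVP polynomially simulates tame Ext-LS}}\label{sec:main}
We first prove the soundness of tame refutations without evaluating their long variables.

\begin{theorem}[the soundness theorem]\label{th:sound}
\Sot\ proves the following, with $\lambda$ given in unary: if $\Gamma$ has a $\lambda$-tame \extls\ refutation, then $\Gamma$ has no Boolean solution.
\end{theorem}
\begin{proof}
Suppose a solution is given. Short variables are defined from short variables, so we can compute their values in time polynomial in the size and $\lambda$. Substitute these values. The lines become polynomials $r_t$ in the long variables $y_1,\ldots,y_N$, and the definitions of these variables become a vector $e$ as in Section~\ref{sec:fault}. The words ``linear'' and ``raw'' still refer to the lines before the substitution.

We attach vectors $\mu_t,\nu_t\in\Z^N$ to line $t$. Put $\nu_t=0$ if the line is linear, and $\nu_t=\mu_t$ otherwise. Define $\mu_t$ as follows.
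\begin{itemize}
\item For an extension axiom $\pm e_k$, let $\mu_t$ be $\mp$ the $k$-th unit vector. For any other axiom let $\mu_t=0$.
\item For the sum of lines $i$ and $j$, let $\mu_t=\nu_i+\nu_j$.
\item For the product of two lines that are not raw, let $\mu_t=0$.
\item For the product of a raw line $i$ and a line $j$, tameness says that $r_j$ is an integer. Let $\mu_t=r_j\nu_i$.
\end{itemize}
Each step increases the lengths of the entries by at most a fixed polynomial, so these vectors are computable in polynomial time. By induction, $\nu_t=0$ unless line $t$ is raw. Put
\[
s_t=r_t+\mu_t\cdot e,\qquad \tilde s_t=r_t+\nu_t\cdot e.
\]
For an axiom, $s_t$ is a nonnegative constant or a square. For the sum or the product of lines $i,j$ we have $s_t=\tilde s_i+\tilde s_j$ or $s_t=\tilde s_i\tilde s_j$, respectively.

Apply Lemma~\ref{lem:fault} to the linear lines, in their order, with their vectors $\mu_t$. The last of them is a negative constant. We get a linear line $t$ and a point $p$ such that $s_t(p)<0$, while $r_i(p)\ge0$ for all linear lines $i<t$.

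We claim that $\tilde s_i(p)\ge0$ for all $i<t$. If line $i$ is linear, then $\tilde s_i=r_i$ and this is known. Otherwise $\tilde s_i=s_i$, which is a nonnegative constant, a square, or the sum or product of two earlier $\tilde s_j$. The claim follows by induction. The same description of $s_t$ now gives $s_t(p)\ge0$, a contradiction.
\end{proof}

\subsection{The simulation theorem}
\begin{theorem}\label{th:main}
Suppose $\Gamma$ has a $\lambda$-tame \extls\ refutation of size $S$. Then $\Gamma$ has an \EF\ refutation and a simple \pcb\ refutation, both of size $\poly(S,\lambda)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:sound}, \Sot\ proves that if $\pi$ is a $\lambda$-tame refutation of $\Gamma$, then every computation of $C_\Gamma$ has $b_t=1$. This is a polynomial-time property of $\Gamma$, $\pi$, $1^\lambda$ and the computation. Take the \EF\ proof of its translation from (F1), and substitute the bits of the given $\Gamma$, $\pi$ and $1^\lambda$. The hypothesis on $\pi$ becomes a true statement without variables, which \EF\ proves by evaluation. What remains is a derivation of $b_t$ from the clauses defining $C_\Gamma$. Now apply Lemma~\ref{lem:simple}.
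\end{proof}

Since quadratic refutations are $1$-tame, we obtain a bound in terms of the size alone.

\begin{corollary}\label{cor:quad}
A quadratic \extls\ refutation of size $S$, of any syntactic length, can be converted into a simple \pcb\ refutation of size $\poly(S)$.
\end{corollary}

\section{\texorpdfstring{Quadratic \extls\ polynomially simulates \pcb}{Quadratic Ext-LS polynomially simulates Ext-PC + eBVP}}\label{sec:conv}
For equations, modular arithmetic takes the place of Section~\ref{sec:fault}.

\begin{lemma}\label{lem:adic}
Consider a \pcb\ refutation of size $S$, and let $K=S^2+S$. No assignment of integers to the variables makes all its axioms divisible by $2^K$. This is provable in \Sot.
\end{lemma}
\begin{proof}
Given such an assignment, we show by induction that line $l$ is divisible by $2^{K-lS}$. Only the \ebvp\ rule needs attention. Suppose its premises vanish modulo $2^k$. One of $q_i$ and $q_i-1$ is odd, so $q_i\equiv\beta_i\pmod{2^k}$ for some $\beta_i\in\{0,1\}$. Hence $gu\equiv0\pmod{2^k}$, where $u=M+\sum2^{i-1}\beta_i$. Since $0<u<2^{S+1}$, the number $g$ is divisible by $2^{k-S}$.

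There are at most $S$ lines, so the last one is divisible by $2^S$. But it is a nonzero integer of absolute value less than $2^S$.
\end{proof}

In \extls, to \emph{derive $r=0$} means to derive both $r$ and $-r$. Positive constants are obtained from $x_1+(1-x_1)$ by doubling and adding. So derived equations can be combined with integer coefficients, and they can be multiplied by any derived line.

Fix an order of the variables. For a monomial $m=z_1\cdots z_k$ written in this order, we introduce, when needed, a name $[m]$ by the definitions $[z_1\cdots z_j]=[z_1\cdots z_{j-1}]\cdot z_j$. Here $[z]=z$ and $[1]=1$. For a polynomial $r$, let $[r]$ be the affine polynomial obtained by replacing each monomial with its name.

\begin{lemma}\label{lem:lin}
Quadratic \extls\ polynomially simulates simple \pcb\ refutations.
\end{lemma}
\begin{proof}
Introduce the same gates; $y=1-u$ takes two definitions. Call a variable $z$ \emph{Boolean} once $z\ge0$, $1-z\ge0$ and $z^2=z$ are derived. Input variables are Boolean. If $y=1$, or $y=1-u$ with $u$ Boolean, then $y$ is Boolean: multiply its defining equation by $y$ and, in the second case, also by $1-u$.

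Let $w$ be defined by multiplying Boolean variables $z_1,\ldots,z_k$ one at a time, in any order. We derive the usual linearization inequalities
\begin{equation}\label{eq:and}
w\ge0,\qquad z_j-w\ge0\quad(1\le j\le k),\qquad w-1+\sum_j(1-z_j)\ge0,
\end{equation}
which also give $1-w\ge0$. They follow by induction on $k$: for $w=vz$ use the four products $vz$, $v(1-z)$, $(1-v)z$ and $(1-v)(1-z)$.

Suppose $w$ and $w'$ both satisfy \eqref{eq:and}. The product $(z_j-w)(1-z_j)$ and the equation $z_j^2=z_j$ give $-w(1-z_j)\ge0$. Multiplying the last inequality for $w'$ by $w$ then gives $ww'-w\ge0$. Also $w(1-w')\ge0$, so $ww'=w$. Taking $w'=w$ shows that product gates are Boolean, and hence all gates are. By symmetry we also get $w=w'$. In particular, we can derive $[m]\cdot z=[mz]$.

Now derive $[r]=0$ for each line $r$ before the last step of the simple refutation. For an axiom it suffices to derive $m=[m]$ for its monomials. Such a monomial either has degree at most two, when this is trivial or a definition, or contains only input variables, when we multiply definitions by input variables. Linear combinations are immediate. To pass from $r$ to $zr$, multiply $[r]=0$ by $z\ge0$ and use $[m]\cdot z=[mz]$.

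We reach $1+\sum2^{i-1}[q_i]=0$ and $[q_i^2]=[q_i]$. Every product $[m][m']$ equals $[mm']$ by the same argument with \eqref{eq:and}, so $[q_i]^2=[q_i]$. Name $[q_i]$ by a variable $v$. Multiplying $v=[q_i]$ by itself and by the nonnegative names in $[q_i]$ gives $v^2=[q_i]^2$. So the axiom $v^2\ge0$ yields $[q_i]\ge0$. Adding these inequalities with weights $2^{i-1}$ to $-1-\sum2^{i-1}[q_i]\ge0$ gives $-1\ge0$. All lines are quadratic in the extension variables.
\end{proof}

\begin{theorem}\label{th:equiv}
As refutation systems for equations in Boolean variables, the following are polynomially equivalent: \pcb, simple \pcb, quadratic \extls, and \EF.
\end{theorem}
\begin{proof}
A solution of $\Gamma$ can be extended to the extension variables modulo $2^K$ in polynomial time. So by Lemma~\ref{lem:adic}, \Sot\ proves that \pcb\ is sound. As in Theorem~\ref{th:main}, it follows that \EF\ simulates \pcb. Lemma~\ref{lem:simple} turns \EF\ refutations into simple ones, Lemma~\ref{lem:lin} turns these into quadratic \extls\ refutations, and Corollary~\ref{cor:quad} closes the cycle.
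\end{proof}

\begin{corollary}
On formulas in 3-CNF, with a clause written as the equation $\prod(1-x_i)\prod x_j=0$, all these systems are polynomially equivalent to \extpc\ without \ebvp.
\end{corollary}
\begin{proof}
By (F3), \EF\ derives $\neg b_t$ from the clauses. So an \EF\ refutation of the equations yields the empty clause, which the translation in Lemma~\ref{lem:simple} turns into $1=0$.
\end{proof}

\section{The simulation almost preserves depth}\label{sec:depth}
The circuit in the next lemma is due to Jung \cite{Jun85}. We describe it in order to verify that its correctness has shallow proofs.

\begin{lemma}\label{lem:jung}
Consider a circuit of depth at most $h$ with $s$ binary gates $+,\times$, whose inputs are natural numbers of $2^h$ bits. There is a Boolean circuit that outputs a number $A_g$ for each gate $g$, and an \EF\ proof that these numbers satisfy the equations of all gates. Both have size $s2^{O(h)}$ and depth $O(h\log^*h)$.
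\end{lemma}
\begin{proof}
We use recursion on $h$. For bounded $h$ all numbers have bounded length and the claim is trivial. Otherwise let $p$ range over the first $4^h$ primes, and let $P\ge2^{4^h}$ be their product. These primes have at most $2^{h'}$ bits, where $h'=\log_2h+O(1)<h$. Fix constants $0\le E_p<P$ with $E_p\equiv1\pmod p$ and $E_p\equiv0\pmod{P/p}$.

Cut the circuit into $\lceil h/h'\rceil$ layers of depth at most $h'$. For each $p$ in parallel, reduce the inputs modulo $p$ and process the layers in turn. Each layer is evaluated over the integers, recursively, on the residues obtained so far, and its results are reduced modulo $p$. This gives a residue $a_{g,p}$ for every gate. Output
\[
A_g=\Bigl(\sum_pa_{g,p}E_p\Bigr)\bmod P.
\]
For an input $g$, let $A_g$ be the input itself.

The first and last stages have depth $O(h)$, and a reduction between layers has depth $O(h')$. So the depth $T(h)$ satisfies
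\[
T(h)\le\lceil h/h'\rceil\bigl(T(h')+O(h')\bigr)+O(h),\qquad\text{whence}\qquad
\frac{T(h)}h\le\Bigl(1+\frac{h'}h\Bigr)\Bigl(\frac{T(h')}{h'}+O(1)\Bigr).
\]
The recursion has $O(\log^*h)$ stages, and the product of the factors $1+h'/h$ is bounded. Thus $T(h)=O(h\log^*h)$. The size per gate satisfies $Z(h)\le4^hZ(h')+2^{O(h)}$, so it is $2^{O(h)}$.

For a gate $g=g_1\circ g_2$, the recursive proofs and (F3) give $a_{g,p}\equiv a_{g_1,p}\circ a_{g_2,p}\pmod p$. We prove gate by gate that $A_g\equiv a_{g,p}\pmod p$ for all $p$, that $A_g<2^{2^{h+i}}$ if $g$ has depth $i$, and that the equation of $g$ holds. Indeed, $X=A_{g_1}\circ A_{g_2}$ is less than $2^{2^{h+i}}\le P$ and is congruent to $a_{g,p}$ modulo each $p$. Since $pE_p\equiv0$ and $\sum_pE_p\equiv1$ modulo $P$, we get $\sum_pa_{g,p}E_p\equiv X\pmod P$. Hence $A_g=X$.

Each such step is an instance of a fixed theorem of \VTC\ on $2^{O(h)}$ bits. By (F3) it has a proof of size $2^{O(h)}$ whose new gates add depth $O(h)$ on top of the circuit. These gates are not used as inputs of other steps, so their depths do not accumulate. The size of the proof obeys the same recurrence as $Z$.
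\end{proof}

\begin{theorem}\label{th:depth}
Suppose $\Gamma$ has an \extls\ refutation of size $S$ and depth $D$, and let $h=D+\lceil\log_2S\rceil$. Then $\Gamma$ has a simple \pcb\ refutation of size $2^{O(h)}$ and depth $O(h\log^*h)$. In particular, $D=O(\log S)$ gives size $\poly(S)$ and depth $O(\log S\log^*S)$.
\end{theorem}
\begin{proof}
Write each variable and constant as a difference $z^+-z^-$ of natural numbers, using
\begin{equation}\label{eq:pm}
(u+v)^\pm=u^\pm+v^\pm,\qquad (uv)^\pm=u^+v^\pm+u^-v^\mp.
\end{equation}
This is a circuit of depth at most $2D$ whose inputs have at most $S$ bits. Lemma~\ref{lem:jung}, with parameter $2h$, provides binary values of all extension variables together with a proof that they satisfy their definitions.

Given such values, \VTC\ evaluates all lines by iterated products and sums. It proves by induction on the lines that, if the input solves $\Gamma$, all lines are nonnegative. Since the last line is negative, it proves $b_t=1$. By (F3) this adds size $2^{O(h)}$ and depth $O(h)$. It remains to apply Lemma~\ref{lem:simple}.
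\end{proof}

\section{The limits of the simulation}\label{sec:limits}
Degree two is the last case before the general one.

\begin{theorem}\label{th:cubic}
Cubic \extls\ polynomially simulates \extls. Consequently, \pcb\ polynomially simulates cubic \extls\ if and only if \EF\ polynomially simulates all of \extls.
\end{theorem}
\begin{proof}
For every variable $z$ of the refutation, and for every name of a monomial, introduce $z^\pm$ by \eqref{eq:pm}. In the order of the definitions, derive $z^\pm\ge0$ and $z=z^+-z^-$. Once this is done for $z$, any derived equation $r=0$ can be multiplied by $z$ at the cost of one degree, because
\[
zr=z^+r-z^-r+(z-z^++z^-)r.
\]
This also justifies the step for $z=uv$, where we multiply $u=u^+-u^-$ by $v$, and $v=v^+-v^-$ by $u^\pm$.

Next derive $[m]z=[mz]$ by induction on the degree of $m$. If $z$ comes last in $mz$, this is a definition. Otherwise write $m=m'z'$ with $z'$ last, and use
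\[
[m]z=[m']z'z=[m'z]z'=[mz].
\]
A second induction, by $[m][m'z]=[m][m']z=[mm']z=[mm'z]$, gives $[m][m']=[mm']$. Both inductions multiply quadratic equations by single variables, so they are cubic.

Now replace each line $r\ge0$ by $[r]\ge0$. Axioms are treated as in Lemma~\ref{lem:lin}, sums are immediate, and products use $[r][r']=[rr']$. Only polynomially many monomials are named. The last assertion follows from Theorem~\ref{th:equiv}.
\end{proof}

By Theorem~\ref{th:equiv}, a family with short \extls\ refutations but no short \pcb\ refutations would give a superpolynomial lower bound for \EF. A separation is easy, however, if hypotheses may mention extension variables. So Corollary~\ref{cor:quad} does not extend to derivations from such hypotheses.

\begin{theorem}\label{th:lower}
Let $z_0=2$ and $z_{i+1}=z_i^2$ for $i<n$. From these definitions and the hypothesis $z_n=0$, quadratic \extls\ derives a contradiction in size $\poly(n)$, whereas \pcb\ needs size greater than $2^{n/2}-1$.
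\end{theorem}
\begin{proof}
We have $z_0-1\ge0$. From $z_i-1\ge0$ we get $z_i+1\ge0$, and their product gives $z_{i+1}-1\ge0$. Adding $-z_n\ge0$ to $z_n-1\ge0$ ends the refutation.

For the lower bound, set the input variables to $0$ and give all extension variables their true values. Every axiom is then divisible by $z_n=2^{2^n}$. By Lemma~\ref{lem:adic}, whose proof does not depend on the form of the axioms, the size $S$ satisfies $S^2+S>2^n$.
\end{proof}

\section{Further research}\label{sec:oq}
The main remaining question is whether \EF\ polynomially simulates cubic \extls. Cubic proofs can multiply a definition by a long variable, and so can use the associativity of products of huge numbers. In Lemma~\ref{lem:fault} this would make the vectors $\mu_i$ depend on the variables, and our argument does not cover that case.

Does Corollary~\ref{cor:quad} hold when definitions contain rational constants? A value can then be small and still have an exponentially long denominator, whereas Lemma~\ref{lem:fix} relies on small values being short.

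Finally, can the factor $\log^*h$ be removed from Theorem~\ref{th:depth}? By the method of Section~\ref{sec:depth} this would require Boolean circuits of logarithmic depth for evaluating integer formulas. An analogue of Lemma~\ref{lem:fault} might avoid the evaluation.

\end{document}
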